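\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\title{Inducing stability data by separation of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the Li--Qu criterion for stability data on an abelian length category to come from a stability function. The phase set and the rank of the Grothendieck group are arbitrary. The proof applies one elementary separation property of cones twice: first to produce decreasing homomorphisms indexed by the phases, and then to define a slope in each gap between phases. It needs no reduction to finite subsystems. We also shorten the proof that wideness is sufficient when there are at most six phases.
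\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The slope of a vector bundle on a curve is a quotient of two additive functions \cite{Mumford}. For this reason the slope of an extension lies between the slopes of its end terms. Rudakov took this see-saw property as the definition of stability on an abelian category \cite{Rudakov}. Gorodentsev, Kuleshov and Rudakov then introduced stability data, which retain only the ordered semistable subcategories and the Harder--Narasimhan (HN) filtrations \cite{GKR}.

Not all stability data come from a function with the see-saw property. A necessary condition, due to Br\"ustle, Smith and Treffinger, is that the semistable subcategories be wide \cite[Proposition~2.20]{BST}. For length categories, Li and Qu found the following necessary and sufficient conditions \cite[Theorem~1.1]{LQ}. Our purpose is to give a simpler proof of their theorem. Here $H_\varphi\subseteq K_0(\cA)_\bQ$ is the subspace spanned by the classes of the objects of $\Pi_\varphi$.

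\begin{theorem}\label{thm:intro-main}\textup{\textbf{(Theorem~\ref{thm:main})}}
For any stability data $(\Phi,\{\Pi_\varphi\}_{\varphi\in\Phi})$ on an essentially small abelian length category $\cA$, the following are equivalent.
\begin{enumerate}
\item The data are induced by a stability function with values in some totally ordered set.
\item Whenever $\varphi_1<\cdots<\varphi_n$ are phases and $\bx_0,\ldots,\bx_n\in K_0(\cA)_\bQ$ are nonnegative vectors with $\bx_0=\bx_n=0$ and $\bx_i-\bx_{i-1}\in H_{\varphi_i}$ for $1\leq i\leq n$, all the $\bx_i$ vanish.
\item For some totally ordered field $\bF$, there are $\bQ$-linear maps $\theta_\varphi:K_0(\cA)_\bQ\to\bF$ with $\theta_\varphi(H_\varphi)=0$ such that $\varphi\mapsto\theta_\varphi([S])$ is strictly decreasing for each simple object $S$.
\end{enumerate}
\end{theorem}

The substance of the theorem is that (2) implies the other two conditions. In \cite{LQ} these implications have separate proofs, each by finite approximation. For (3), finite subsystems are solved with the Gordan--Stiemke theorem, and the solutions are assembled in an ultrapower by \L o\'s's theorem. For (1), stability functions are encoded as admissible signings of short exact sequences. Finite sets of sequences are signed using Gordan--Stiemke and piecewise linear interpolation, and Tychonoff's theorem gives a global signing.

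We prove the single cycle (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(1) and use none of these tools. For the first implication we reproduce the short argument of \cite{LQ}. The other two rest on one fact: a cone that avoids $0$ is made positive by a linear map to an ordered field. Condition (2) says that a certain cone in $\bigoplus_\varphi K_0(\cA)_\bQ/H_\varphi$ avoids $0$, so (3) follows at once. The main new step is a direct passage from (3) to (1), which \cite[Lemma~3.14]{LQ} provides only for finite $\Phi$. For $M\neq0$, the function $\varphi\mapsto\theta_\varphi(M)$ either vanishes at a phase or determines a cut of $\Phi$. We order the objects belonging to the same cut by a slope $-\alpha/\beta$, where $\alpha$ separates them from everything below the cut and $\beta$ from everything above it.

Separation with values in an ordered field is a known idea; see Netzer and Thom \cite[Theorem~2.1]{NT} for real vector spaces. We prove the version we need by the Hahn--Banach method of adding one dimension at a time, using Zorn's lemma. The way we read off the see-saw property from signs of additive functions comes from \cite[Theorem~4.8]{BST}.

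We also treat the six-phase theorem of Li and Qu \cite[Theorem~1.2]{LQ}.

\begin{theorem}\label{thm:intro-six}\textup{\textbf{(Theorem~\ref{thm:six})}}
Stability data with at most six phases on an essentially small abelian length category are induced by a stability function exactly when all their semistable subcategories are wide. In that case there is an inducing function with rational values.
\end{theorem}

Here we keep the plan of \cite[Section~4]{LQ}: a tilt handles the two middle phases, and two more phases are added on each side. The saving is in the supporting lemmas. For instance, the tilted heart has finite length by a lexicographic comparison of HN factors. The results of \cite{LQ} on red paths and the examples of type $D_4$ are not revisited.

Section~\ref{sec:prelim} contains the definitions and the separation property. Theorem~\ref{thm:intro-main} is proved in Section~\ref{sec:criterion}, and Theorem~\ref{thm:intro-six} in Section~\ref{sec:wide}.

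\subsection*{Notation}
Throughout, $\cA$ denotes an essentially small abelian length category. By the Jordan--H\"older theorem, the classes of the simple objects form a basis of $K_0(\cA)$. Put $V=K_0(\cA)_\bQ$, and let $V_+$ be the set of \emph{nonzero} vectors whose coordinates in this basis are nonnegative. Thus $[M]\in V_+$ for $M\ne0$. We identify homomorphisms on $K_0(\cA)$ with their linear extensions, abbreviate $f([M])$ to $f(M)$, and denote composition length by $\ell$. The inequality $f>g$ means that $f-g$ is positive on the simple classes, or equivalently on $V_+$.

Ordered fields are totally ordered. For $p,q$ in a totally ordered set, $\sgn(p,q)$ is $1$, $0$ or $-1$ according as $p>q$, $p=q$ or $p<q$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stability data and the see-saw property}

Subcategories are full, closed under isomorphisms, and contain $0$.

\begin{definition}\cite[Definition~2.4]{GKR}
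Stability data on an abelian category are a family of nonzero extension-closed subcategories $\Pi_\varphi$, indexed by a totally ordered set $\Phi$ of phases, with two properties.
\begin{enumerate}
\item $\Hom(\Pi_\psi,\Pi_\varphi)=0$ for $\psi>\varphi$.
\item Each $M\neq0$ has an HN filtration $0=M_0\subsetneq\cdots\subsetneq M_r=M$, that is, one with $M_j/M_{j-1}\in\Pi_{\psi_j}$ and $\psi_1>\cdots>\psi_r$.
\end{enumerate}
\end{definition}

Let $M_{\geq\varphi}$ be the term of the HN filtration that collects the factors of phase at least $\varphi$. Since $\Hom(M_{\geq\varphi},N/N_{\geq\varphi})=0$, every morphism $M\to N$ sends $M_{\geq\varphi}$ into $N_{\geq\varphi}$. In particular, HN filtrations are unique, and
\begin{equation}\label{eq:sub}
\text{a subobject of an object of $\Pi_\varphi$ has all its HN phases $\leq\varphi$.}
\end{equation}

A \emph{stability function} $\mu$ assigns an element of a totally ordered set to each isomorphism class of nonzero objects, subject to the \emph{see-saw property}: for each exact sequence $0\to A\to B\to C\to0$ of nonzero objects, either the three values agree or $\mu(B)$ lies strictly between $\mu(A)$ and $\mu(C)$. An object $M\ne0$ is \emph{$\mu$-semistable} if no nonzero subobject has a larger value. The function $\mu$ \emph{induces} the stability data if the $\mu$-semistable objects are the nonzero objects of the $\Pi_\varphi$, and $\mu$ takes on $\Pi_\varphi\setminus\{0\}$ a single value, which is strictly increasing in $\varphi$.

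\subsection{Cones and ordered fields}

By a \emph{cone} in a $\bQ$-vector space we mean a subset, possibly empty, that is closed under addition and under multiplication by positive rationals. The following lemma is classical (see, e.g., \cite{Gilmer}). We include a proof.

\begin{lemma}\label{lem:cut}
Let $K$ be an ordered field, and let $X,Y\subseteq K$ satisfy $x<y$ for all $x\in X$ and $y\in Y$. The order extends to the rational function field $K(t)$ so that $x<t<y$ for all $x\in X$ and $y\in Y$.
\end{lemma}

\begin{proof}
We give each nonzero $p\in K[t]$ a sign. If $X=\varnothing$, use the leading coefficient of $p(-t)$. If $X$ has a greatest element $a$, use the lowest nonzero coefficient of $p(a+t)$. Otherwise, use the sign of $p(x)$ for all sufficiently large $x\in X$. This last sign is well defined. Indeed, $p$ has finitely many roots, and if $d=\deg p$, then $p$ cannot alternate in sign along $x_0<\cdots<x_{d+1}$: all terms of Lagrange's identity $\sum_i p(x_i)/\prod_{j\neq i}(x_i-x_j)=0$ would have the same sign.

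In each case the positive polynomials are closed under sums and products, and they include the positive constants, all $t-x$ and all $y-t$. This orders $K[t]$, and hence $K(t)$.
\end{proof}

\begin{proposition}\label{prop:sep}
Let $N$ be a cone in a $\bQ$-vector space $W$, with $0\notin N$. Then some $\bQ$-linear map from $W$ to an ordered field is positive on $N$.
\end{proposition}

\begin{proof}
Choose a basis $B$ of $W$, and regard $W$ as the space of linear forms in the rational function field $\bQ(B)$. Consider the pairs consisting of a subset $B'\subseteq B$ and a field order on $\bQ(B')$ that makes $N\cap W'$ positive, where $W'$ is the span of $B'$. There is such a pair with $B'=\varnothing$, and Zorn's lemma gives one that is maximal under extension.

Suppose that $t\in B\setminus B'$, and put
\[
X=\{x\in W':t-x\in N\},\qquad Y=\{y\in W':y-t\in N\}.
\]
For $x\in X$ and $y\in Y$ we have $y-x\in N\cap W'$, so $x<y$. Order $\bQ(B')(t)$ by Lemma~\ref{lem:cut}. An element of $N\cap(W'+\bQ t)$ either lies in $W'$ or is a positive rational multiple of some $t-x$ or $y-t$. It is therefore positive, which contradicts maximality. Hence $B'=B$, and the inclusion $W\subseteq\bQ(B)$ is the required map.
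\end{proof}

\section{The criterion for inducing stability data}\label{sec:criterion}

In this section $(\Phi,\{\Pi_\varphi\}_{\varphi\in\Phi})$ are arbitrary stability data on $\cA$.

\begin{theorem}[Li--Qu]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item Some stability function induces $(\Phi,\{\Pi_\varphi\}_{\varphi\in\Phi})$.
\item If $\varphi_1<\cdots<\varphi_n$ are phases and $\bx_0,\ldots,\bx_n\in V_+\cup\{0\}$ satisfy
\begin{equation}\label{eq:flow}
\bx_0=\bx_n=0,\qquad \bx_i-\bx_{i-1}\in H_{\varphi_i}\quad(1\leq i\leq n),
\end{equation}
then every $\bx_i$ is zero.
\item There are an ordered field $\bF$ and $\bQ$-linear maps $\theta_\varphi:V\to\bF$ with $\theta_\varphi(H_\varphi)=0$ for all $\varphi$ and $\theta_\varphi>\theta_\psi$ for all $\varphi<\psi$.
\end{enumerate}
\end{theorem}

Each of the next three subsections proves one implication.

\subsection{Necessity of the condition on classes}

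The argument of this subsection is that of \cite[Lemmas~3.7 and~3.10]{LQ}.

\begin{lemma}\label{lem:class}
The value of a stability function $\mu$ at $M$ depends only on $[M]$.
\end{lemma}

\begin{proof}
Let $0\to A\to E\to C\to0$ be exact with nonzero terms, and put $D=A\oplus C$. Adding split sequences gives an exact sequence $0\to D\to E\oplus D\to D\to0$. By see-saw, $\mu(E\oplus D)=\mu(D)$, and then $\mu(E)=\mu(D)$. Replacing $A$ and $E$ by $A\oplus R$ and $E\oplus R$ gives $\mu(E\oplus R)=\mu(A\oplus C\oplus R)$ for any $R$. So we may break up nonsimple summands without changing $\mu$, until $M$ has become the direct sum of its composition factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(1)$\Rightarrow$(2)}]
Let $\mu$ induce the data, with value $\lambda_i$ on $\Pi_{\varphi_i}\setminus\{0\}$. After scaling a nonnegative solution of \eqref{eq:flow}, we can write $\bx_i=[Z_i]$ and $\bx_i-\bx_{i-1}=[E_i]-[F_i]$ with $Z_i\in\cA$ and $E_i,F_i\in\Pi_{\varphi_i}$. Put $s_i(Z)=\sgn(\mu(Z),\lambda_i)$ for $Z\neq0$, and $s_i(0)=0$. By see-saw, adding a summand from $\Pi_{\varphi_i}$ does not change $s_i$. Lemma~\ref{lem:class} therefore gives
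\[
s_i(Z_{i-1})=s_i(Z_{i-1}\oplus E_i)=s_i(Z_i\oplus F_i)=s_i(Z_i).
\]
Suppose that some $Z_a$ is nonzero, and take $a$ minimal. Then $s_a(Z_a)=0$, so $\mu(Z_a)=\lambda_a$. Whenever $i<n$, $Z_i\neq0$ and $\mu(Z_i)\leq\lambda_i$, we have $s_{i+1}(Z_{i+1})=s_{i+1}(Z_i)=-1$, so $Z_{i+1}\neq0$ and $\mu(Z_{i+1})<\lambda_{i+1}$. By induction $Z_n\neq0$, which is false.
\end{proof}

\subsection{Homomorphisms from a single cone}

We seek all the $\theta_\varphi$ at once, as one linear map on a direct sum.

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(2)$\Rightarrow$(3)}]
Let $W=\bigoplus_{\varphi\in\Phi}V/H_\varphi$, and let $\pi_\varphi:V\to W$ be the quotient map onto the summand indexed by $\varphi$. Let $N$ be the cone of nonempty finite sums of vectors
\[
(\pi_\varphi-\pi_\psi)(\bx)\qquad(\varphi<\psi,\ \bx\in V_+).
\]
If $\varphi_1<\cdots<\varphi_n$ are the phases occurring in such a sum, telescoping rewrites it as
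\[
\sum_{i=1}^{n-1}(\pi_{\varphi_i}-\pi_{\varphi_{i+1}})(\bx_i)
=\sum_{i=1}^{n}\pi_{\varphi_i}(\bx_i-\bx_{i-1}),
\]
where $\bx_0=\bx_n=0$ and the $\bx_i\in V_+\cup\{0\}$ are not all zero. The right side vanishes only if \eqref{eq:flow} holds. Thus (2) gives $0\notin N$. Take $f:W\to\bF$ positive on $N$, by Proposition~\ref{prop:sep}, and put $\theta_\varphi=f\pi_\varphi$.
\end{proof}

\subsection{Slopes between phases}

Assume (3). A \emph{cut} is a downward closed subset $c$ of $\Phi$. Let $\widehat\Phi$ be the disjoint union of $\Phi$ and the set of cuts. Extend the order of $\Phi$ to a total order on $\widehat\Phi$ as follows: cuts are compared by inclusion, $\varphi<c$ if $\varphi\in c$, and $c<\varphi$ otherwise.

For $\bx\in V_+$, the function $\varphi\mapsto\theta_\varphi(\bx)$ is strictly decreasing. Let $\nu(\bx)\in\widehat\Phi$ be its zero if it has one, and the cut $\{\varphi:\theta_\varphi(\bx)>0\}$ if it has none. Then
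\begin{equation}\label{eq:nu}
\theta_\varphi(\bx)\ \text{ has sign }\ \sgn(\nu(\bx),\varphi).
\end{equation}
To get the strict inequalities in the see-saw property, we break ties among the vectors that $\nu$ sends to the same cut. The next lemma supplies the numerator and denominator of a slope that does this.

\begin{lemma}\label{lem:slope}
For each cut $c$, there are an ordered field $\bF_c$ and $\bQ$-linear maps $\alpha_c,\beta_c:V\to\bF_c$ with the following signs on $V_+$:
\begin{equation}\label{eq:signs}
\begin{array}{c|ccc}
&\nu(\bx)<c&\nu(\bx)=c&\nu(\bx)>c\\\hline
\alpha_c(\bx)&\leq0&>0&>0\\
\beta_c(\bx)&<0&<0&\geq0
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
Write $V_{\geq c}=\{\bx\in V_+:\nu(\bx)\geq c\}$, and define $V_{<c}$, $V_{\leq c}$, $V_{>c}$ similarly. By \eqref{eq:nu}, $V_{\geq c}$ is defined in $V_+$ by the inequalities $\theta_\varphi(\bx)>0$ for $\varphi\in c$, so it is a cone. Its complement $V_{<c}$ is the union of the nested cones $\{\bx\in V_+:\theta_\varphi(\bx)\leq0\}$ for $\varphi\in c$, so it is also a cone. Symmetrically, $V_{\leq c}$ and $V_{>c}$ are cones.

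Let $N\subseteq V\oplus V$ be the cone of nonempty finite sums of vectors from
\[
V_{\geq c}\times\{0\},\qquad (-V_{<c})\times\{0\},\qquad
\{0\}\times V_{>c},\qquad \{0\}\times(-V_{\leq c}).
\]
Collecting the terms of each kind writes such a sum as $(\bx-\bx',\by-\by')$, where each of the four vectors is zero or lies in its cone, and not all are zero. Since $V_{\geq c}\cap V_{<c}=V_{>c}\cap V_{\leq c}=\varnothing$, the sum is nonzero. Proposition~\ref{prop:sep} gives $f:V\oplus V\to\bF_c$ positive on $N$. Put $\alpha_c(\bx)=f(\bx,0)$ and $\beta_c(\bx)=f(0,\bx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(3)$\Rightarrow$(1)}]
Form a totally ordered set $P$ from $\widehat\Phi$ by replacing each cut $c$ with the pairs $(c,s)$, $0<s\in\bF_c$, ordered by $s$. For $M\neq0$, define
\begin{equation}\label{eq:mu}
\mu(M)=
\begin{cases}
\varphi,&\text{if $\nu([M])$ is a phase $\varphi$},\\
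\bigl(c,\,-\alpha_c(M)/\beta_c(M)\bigr),&\text{if $\nu([M])$ is a cut $c$}.
\end{cases}
\end{equation}
Put $\theta_{(c,s)}=\alpha_c+s\beta_c$. Then, for every $p\in P$ and every $M\neq0$,
\begin{equation}\label{eq:key}
\theta_p(M)\ \text{ has sign }\ \sgn(\mu(M),p).
\end{equation}
For $p\in\Phi$ this is \eqref{eq:nu}. For $p=(c,s)$ it follows from the outer columns of \eqref{eq:signs} if $\nu([M])\neq c$, and from \eqref{eq:mu} and $\beta_c(M)<0$ if $\nu([M])=c$.

Let $0\to A\to B\to C\to0$ be exact with nonzero terms, and take $p=\mu(B)$. Then $\theta_p(A)+\theta_p(C)=0$, so the two summands both vanish or have opposite signs. By \eqref{eq:key}, this is the see-saw property.

It remains to identify the semistable objects. For $0\neq E\in\Pi_\varphi$ we have $\theta_\varphi(E)=0$, so $\mu(E)=\varphi$. In particular, $\theta_\varphi$ is negative on $\Pi_\psi\setminus\{0\}$ for $\psi<\varphi$. If $0\neq U\subseteq E$, then \eqref{eq:sub} gives $\theta_\varphi(U)\leq0$, so $\mu(U)\leq\varphi$. Thus $E$ is $\mu$-semistable. An object $M\neq0$ lying in no $\Pi_\psi$ has at least two HN factors. If the first factor $M_1$ has phase $\varphi$, then $\theta_\varphi(M)<0$, so $\mu(M)<\varphi=\mu(M_1)$ and $M$ is not $\mu$-semistable.
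\end{proof}

This completes the proof of Theorem~\ref{thm:main}. For finitely many phases, the construction stays in the field of definition of the $\theta_\varphi$. We record the rational case for the next section.

\begin{corollary}\label{cor:rational}
If $\Phi$ is finite and condition \textup{(3)} holds with $\bF=\bQ$, then some $\bQ$-valued stability function induces the data.
\end{corollary}

\begin{proof}
Let $\Phi=\{\varphi_1<\cdots<\varphi_n\}$, and put $\theta_i=\theta_{\varphi_i}$, $\theta_0=\ell$ and $\theta_{n+1}=-\ell$. The cuts are $c_i=\{\varphi_1,\ldots,\varphi_i\}$ for $0\leq i\leq n$. By \eqref{eq:nu}, the maps $\alpha_{c_i}=\theta_i$ and $\beta_{c_i}=\theta_{i+1}$ satisfy \eqref{eq:signs}. With these choices, $\varphi_i\mapsto i$ and $(c_i,s)\mapsto i+s/(1+s)$ define an order embedding $P\to\bQ$.
\end{proof}

\section{Wide semistable subcategories and six phases}\label{sec:wide}

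A subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions, and \emph{Serre} if it is closed under subobjects, quotients and extensions. In this section $\Phi=\{1<\cdots<n\}$, and it is convenient to allow some $\Pi_i$ to be zero. Duality means passing to the opposite category and reversing the order of the phases.

\subsection{The two middle phases}

We first show that finite length passes from the semistable subcategories to the ambient category; compare \cite[Lemmas~4.1 and~4.5]{LQ}.

\begin{lemma}\label{lem:length}
Let $\Pi_1,\ldots,\Pi_n$ be stability data on an abelian category $\cH$. Suppose that each $\Pi_i$ is wide and is a length category. Then $\Pi_1$ and $\Pi_n$ are Serre, and $\cH$ is a length category.
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, $\Pi_1$ is closed under subobjects, and hence under quotients by wideness. The case of $\Pi_n$ is dual.

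For $E\in\cH$, let $l_i(E)$ be the length of $E_{\geq i}/E_{\geq i+1}$ in $\Pi_i$, where $E_{\geq n+1}=0$. Given $E'\subsetneq E$, take the largest $i$ with $E'_{\geq i}\subsetneq E_{\geq i}$. Then $l_j(E')=l_j(E)$ for $j>i$, and $l_i(E')<l_i(E)$. So $(l_n,\ldots,l_1)\in\bZ_{\geq0}^n$ decreases lexicographically on passing to a proper subobject. This gives the descending chain condition, and duality gives the ascending one.
\end{proof}

The homomorphisms in the next lemma are those of \cite[Lemma~4.7]{LQ}. We use the tilting theorem of Happel, Reiten and Smal\o{} \cite[Chapter~I, Section~2]{HRS}: if $(\cT,\cF)$ is a torsion pair in $\cA$, then
\[
\cH=\{E\in D^b(\cA):H^{-1}(E)\in\cF,\ H^0(E)\in\cT,\ H^j(E)=0\text{ for }j\neq-1,0\}
\]
is the heart of a bounded $t$-structure. As for any such heart, $\cH$ is abelian, its short exact sequences are the distinguished triangles with terms in $\cH$, and $K_0(\cH)=K_0(D^b(\cA))=K_0(\cA)$. Here $[E]=[H^0(E)]-[H^{-1}(E)]$.

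\begin{lemma}\label{lem:middle}
Let $\Pi_1,\ldots,\Pi_n$ be stability data on $\cA$ with each $\Pi_i$ wide, and let $1\leq k<n$. There are homomorphisms $f,g:K_0(\cA)\to\bZ$ with $f-g=\ell$ and $f(H_k)=g(H_{k+1})=0$, such that $f$ is negative on $\Pi_j\setminus\{0\}$ for $j<k$ and $g$ is positive on $\Pi_j\setminus\{0\}$ for $j>k+1$.
\end{lemma}

\begin{proof}
Let $\cT$ consist of the objects with all HN phases $>k$, and $\cF$ of those with all HN phases $\leq k$. This is a torsion pair. In its tilt $\cH$, consider the ordered list
\[
\Pi_{k+1},\ \ldots,\ \Pi_n,\ \Pi_1[1],\ \ldots,\ \Pi_k[1].
\]
Each member is extension-closed in $D^b(\cA)$, and its own short exact sequences remain exact in $\cH$. So each is wide in $\cH$. Each is also a length category, since $\Pi_i$ is wide in $\cA$. The list has the required Hom-vanishing because $\Hom(\cF[1],\cT)=0$. Refining $0\to H^{-1}(E)[1]\to E\to H^0(E)\to0$ by the HN filtrations of the two cohomology objects gives an HN filtration of $E\in\cH$. By Lemma~\ref{lem:length}, $\cH$ is a length category in which $\Pi_{k+1}$ and $\Pi_k[1]$ are Serre.

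The simple objects $E$ of $\cH$ thus give a basis of $K_0(\cA)$. On this basis put
\[
f(E)=\ell(H^0(E))+\varepsilon(E),\qquad g(E)=\ell(H^{-1}(E))+\varepsilon(E),
\]
where $\varepsilon(E)=0$ for $E\in\Pi_{k+1}\cup\Pi_k[1]$ and $\varepsilon(E)=1$ otherwise. Then $f-g=\ell$. Both maps are nonnegative on objects of $\cH$, with $f$ vanishing exactly on $\Pi_k[1]$ and $g$ exactly on $\Pi_{k+1}$. Indeed, this holds for simple objects, and these subcategories are Serre. For $X\in\Pi_j$, apply this to $X[1]$ if $j\leq k$ and to $X$ if $j>k$.
\end{proof}

\subsection{The outer phases}

The remaining homomorphisms are built from the following facts about $\Pi_2$; compare \cite[Lemmas~4.2 and~4.3]{LQ}.

\begin{lemma}\label{lem:tops}
Let $\Pi_1,\ldots,\Pi_n$ be stability data on $\cA$ with each $\Pi_i$ wide and $n\geq2$. For each simple object $T$ of $\Pi_2$, taken up to isomorphism, choose an exact sequence $0\to K_T\to T\to S_T\to0$ with $S_T$ simple in $\cA$. Then $K_T\in\Pi_1$, $S_T\notin\Pi_1$ and $\ell(K_T)\leq n-2$. Moreover, the $S_T$ are pairwise nonisomorphic.
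\end{lemma}

\begin{proof}
By \eqref{eq:sub}, a subobject $U$ of an object of $\Pi_2$ either lies in $\Pi_1$ or contains the nonzero object $U_{\geq2}\in\Pi_2$. Hence all proper subobjects of $T$ lie in $\Pi_1$. As $\Pi_1$ is Serre, so do all proper subobjects of any nonzero quotient $Q$ of $T$. But $Q\notin\Pi_1$ by Hom-vanishing. The first HN factor of $Q$ is therefore $Q$ itself, and $Q\in\Pi_j$ for some $j\geq2$.

The phase cannot decrease along an epimorphism between two such quotients. If the kernel is nonzero, the phase cannot stay equal to $j$ either, because that kernel lies in $\Pi_1$ and $\Pi_j$ is wide. A composition series of $T$ thus gives $\ell(T)$ distinct phases in $\{2,\ldots,n\}$, so $\ell(K_T)\leq n-2$.

Finally, suppose that $T\not\simeq T'$ have a common simple quotient $S$. The fibre product $U=T\times_ST'\subseteq T\oplus T'$ maps onto $T$, so $U\notin\Pi_1$. Hence $U$ contains a simple object of $\Pi_2$. The only such subobjects of $T\oplus T'$ are its two summands, and neither is contained in $U$.
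\end{proof}

\begin{theorem}[Li--Qu]\label{thm:six}
Stability data $\Pi_1,\ldots,\Pi_n$ on $\cA$ with $1\leq n\leq6$ are induced by a stability function if and only if each $\Pi_i$ is wide. In that case condition \textup{(3)} of Theorem~\ref{thm:main} holds with $\bF=\bQ$, and there is a $\bQ$-valued inducing function.
\end{theorem}

\begin{proof}
For any stability function, the semistable objects of a fixed value, together with $0$, form a wide subcategory \cite[Proposition~2.20]{BST}. Conversely, let each $\Pi_i$ be wide. By Corollary~\ref{cor:rational}, it suffices to find rational $\theta_1>\cdots>\theta_n$ with $\theta_i(H_i)=0$. Appending zero subcategories, we may assume $n=6$. Apply Lemma~\ref{lem:middle} with $k=3$, and put $\theta_3=f$ and $\theta_4=g$.

We extend to the left essentially as in \cite[Lemma~4.8]{LQ}. In the notation of Lemma~\ref{lem:tops}, define $\delta:V\to\bQ$ on the simple objects of $\cA$ by
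\[
\delta(S_T)=-f(T)-\tfrac15\ell(K_T),\qquad
\delta(S)=\tfrac15\quad\text{for all other }S.
\]
Since $f(T)\leq-1$ and $\ell(K_T)\leq4$, we have $\delta>0$. The composition factors of $K_T$ lie in $\Pi_1$, where $\delta$ is $\frac15\ell$, so $\delta(T)=-f(T)$. Thus $\theta_2=f+\delta$ satisfies $\theta_2>\theta_3$ and $\theta_2(H_2)=0$. For $S$ simple in $\cA$, put $\theta_1(S)=0$ if $S\in\Pi_1$ and $\theta_1(S)=\theta_2(S)+1$ otherwise. In the first case $\theta_2(S)\leq-1+\frac15<0$, so $\theta_1>\theta_2$. Also $\theta_1(H_1)=0$, because $\Pi_1$ is Serre.

This step used only that $f$ is integer-valued and negative on the nonzero objects of the two lowest phases. Its dual, applied to $-g$, gives $\theta_4>\theta_5>\theta_6$ with $\theta_5(H_5)=\theta_6(H_6)=0$.
\end{proof}

\end{document}
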